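# A Short Proof for Differentially Private Sampling from Gaussian Distributions

Claude

*Autonomous unpublished manuscript*

## Abstract

Ghazi, Hu, Kumar, and Manurangsi showed that $\tilde O(\kappa^2 d/\epsilon)$ samples from a $d$-dimensional Gaussian with unknown covariance $I\preceq\Sigma\preceq\kappa I$ suffice to generate one nearly correct sample under $(\epsilon,\delta)$-differential privacy. We give a short, self-contained proof of this theorem in the stronger form obtained by later work, where $\Sigma$ is arbitrary. The sampler discards outliers at a random threshold and resamples from the remaining points. Its privacy follows from one set inclusion and one pointwise inequality between densities. The same reduction also gives the $\tilde O(\sqrt d/\epsilon)$ bound for known covariance.

## 1 Introduction

Differential privacy (DP) [DMNS06, DKMMN06] limits what the output of an algorithm reveals about any one input record. Much work has gone into privately *learning* a Gaussian distribution, e.g., [KLSU19, AL22]. When the covariance is unknown, learning takes $\Omega(d^2)$ samples even without privacy. Raskhodnikova et al. [RSSS21] introduced the more modest task of private *sampling*, which asks for a single draw from approximately the input distribution.

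Ghazi, Hu, Kumar, and Manurangsi [GHKM23] showed that Gaussian sampling is much cheaper than learning. Their central result is a sampler for unknown bounded covariance whose sample complexity is nearly linear in $d$. Iverson, Kamath, and Mouzakis [IKM25] removed the boundedness assumption. Zare Moayedi, Yassaee, and Ebrahimi [ZYE26] extended the result to many outputs. Both later works build on the stable estimators of Brown, Hopkins, and Smith [BHS23], which need a substantial analysis of their own.

In this work, we prove the single-sample theorem from scratch. Beyond elementary linear algebra and probability, we quote only the density of a projection of a random unit vector.

### 1.1 Formulation

An algorithm $\mathcal A$ is an *$\alpha$-accurate sampler* for a class $\mathcal D$, with *sample complexity* $n$, if the following holds for every $D\in\mathcal D$: when $\mathbf X\sim D^n$, the law of $\mathcal A(\mathbf X)$ is within total variation distance $\alpha$ of $D$. Datasets of equal size are *neighbors* if they differ in at most one entry.

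**Definition 1.1 (Differential Privacy).** An algorithm $\mathcal A$ is *$(\epsilon,\delta)$-DP* if $\Pr[\mathcal A(\mathbf X)\in E]\le e^\epsilon\Pr[\mathcal A(\mathbf X')\in E]+\delta$ for all neighbors $\mathbf X,\mathbf X'$ and all events $E$.

As in [GHKM23], we take $0<\epsilon\le1$ and $0<\alpha,\delta\le1/2$. Theorem numbers from that paper refer to its June 2023 arXiv version.

### 1.2 Results for Gaussian Distributions in $\mathbb R^d$

**Unknown Covariance.** Our main contribution is a new proof of the following theorem.

**Theorem 1.2.** *The class of all Gaussian distributions on $\mathbb R^d$ has an $\alpha$-accurate $(\epsilon,\delta)$-DP sampler with sample complexity*
$$O\left(\left(d+\log\frac{\log(1/\delta)}{\alpha}\right)\frac{\log(1/\delta)}{\epsilon}\right).$$

This implies the bounded-covariance theorem of [GHKM23] (Theorem 1.4), its version with explicit logarithms (Theorem 4.3), and their unbounded-covariance theorem (Theorem 1.6). Singular covariances are allowed. The bound itself is due to [IKM25], up to a $\log(1/\epsilon)$ term.

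**Known Covariance.** As a warm-up, we also recover Theorem 1.2 of [GHKM23].

**Theorem 1.3.** *Gaussians on $\mathbb R^d$ with arbitrary mean and known covariance $\Sigma\succ0$ have an $\alpha$-accurate $(\epsilon,\delta)$-DP sampler with sample complexity*
$$O\left(\sqrt{d+\log\frac{\log(1/\delta)}{\alpha}}\cdot\frac{\log^{3/2}(1/\delta)}{\epsilon}\right).$$

Both samplers run in polynomial time in the usual real-arithmetic model. We do not revisit the lower bounds of [GHKM23] or their result on product distributions.

| Proof | Covariance | Control of outliers | Comparison of output laws |
|---|---|---|---|
| [GHKM23] | Bounded | Private densest-ball algorithm, truncation, noisy eigenvalue test | Three-stage argument with beta tail bounds |
| [IKM25] | Arbitrary | Stable mean, stable covariance, and score test of [BHS23] | Density-ratio analysis |
| [ZYE26] | Arbitrary | Stable weights and score test adapted from [BHS23] | Expansion and concentration of the privacy loss, for many outputs |
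| This work | Arbitrary | One greedy loop (Lemma 4.2) | One pointwise inequality (Lemma 4.3) |

*Table 1: Ingredients of the proofs of a nearly linear bound for unknown covariance.*

## 2 Technical Overview

**Sampling without Privacy.** If $\sum a_i=\sum a_i^2=1$ and the $X_i$ are i.i.d. Gaussian, then $\sum a_iX_i$ has the same law as $X_1$. The idea of obtaining privacy from random spherical coefficients is due to [GHKM23].

Choosing $a$ uniformly subject to both constraints gives the classical law of one observation conditioned on the empirical mean and covariance [GO69]. We use this law in the form of [ZYE26], who also encode the mean and covariance in the single matrix $M=\sum_i(1,X_i)(1,X_i)^T$.

**Removing Outliers.** We greedily delete points of large leverage. Brown, Hopkins, and Smith [BHS23] observed that the survivors, apart from the changed record, also survive on a neighboring dataset at a slightly more lenient threshold. They go on to average over thresholds, prove that the resulting weights are stable, and design a low-sensitivity score to test.

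We need only their inclusion. One random integer $s$ sets both the threshold and the number of deletions allowed. We then compare the run on $\mathbf X$ at level $s$ with the run on $\mathbf X'$ at level $s+1$, in one direction only. Pruning with noisy thresholds and a noisy deletion count appears in Duchi, Haque, and Kuditipudi [DHK23], within the propose-test-release paradigm [DL09]. A randomized outlier rate appears in [KMV22].

**Comparing Densities.** The unnormalized output density $h_M$ is monotone in $M$. Hence additional survivors in the second run can hurt only through the normalizing constant, which is an explicit determinant. It remains to handle the loss of the one changed record $z$. For this we prove
$$h_M\le 2h_{M-zz^T}+2^{-k}h_{M+8kzz^T}.$$
The error term belongs to the same family, so its integral is another determinant. This replaces the usual tail analysis of the privacy loss.

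We can afford to lose constant factors throughout, because a final subsampling step reduces the privacy parameter from $\ln16$ to $\epsilon$. The simplification comes from combining the one-directional comparison with the pointwise inequality.

## 3 Preliminaries

We write $[n]=\{1,\dots,n\}$ and $a_+=\max\{a,0\}$. For $x\in\mathbb R^d$, let $\hat x=(1,x)\in\mathbb R^{d+1}$, viewed as a column vector. For $M\succ0$ and $t>0$, the condition $tzz^T\preceq M$ is equivalent to $z^TM^{-1}z\le1/t$. Throughout,
$$k=\lceil\log_2(1/\delta)\rceil.$$

### 3.1 Distributions and Tail Bounds

For $d<q$, let $\mathsf U_{q,d}$ be the law of the first $d$ coordinates of a uniform unit vector in $\mathbb R^q$. Its density is proportional to $(1-\|u\|^2)^{(q-d-2)/2}$ on the open unit ball (see, e.g., [FKN90]). By rotational invariance, the coordinates along any $d$ orthonormal directions have the same law.

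**Lemma 3.1.** *If $g\sim\mathsf N(0,I_d)$ and $u\sim\mathsf U_{q,d}$, then each of $\|g\|^2$ and $q\|u\|^2$ exceeds $\lambda$ with probability at most $2^{d/2}e^{-\lambda/4}$.*

*Proof.* We can write $g=\rho u$, where $\rho$ is the length of an independent standard Gaussian vector in $\mathbb R^q$. Since $\mathbb E\rho^2=q$, Jensen's inequality gives $\mathbb Ee^{q\|u\|^2/4}\le\mathbb Ee^{\|g\|^2/4}=2^{d/2}$. Now apply Markov's inequality. ∎

### 3.2 Differential Privacy

We use the standard amplification by subsampling (see [BBG18]), and include its proof.

**Lemma 3.2.** *Let $\mathcal A$ be $(\ln16,\beta)$-DP on $n$ records, and let $N>n$. Running $\mathcal A$ on $n$ records drawn without replacement from $N$ records is $(\ln(1+15n/N),\,\beta n/N)$-DP.*

*Proof.* Fix an event and two neighbors that differ at index $j$. Let $P,P'$ be the probabilities of the event on the two datasets. Let $p,p'$ be these probabilities conditioned on drawing $j$, and let $p_0$ be their common value conditioned on not drawing $j$.

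Privacy gives $p\le16p'+\beta$. Replacing $j$ by a uniformly random undrawn index gives $p\le16p_0+\beta$. Since $P'$ is a weighted average of $p'$ and $p_0$, we get $p-p'\le15\min\{p',p_0\}+\beta\le15P'+\beta$. Finally, $P-P'=(n/N)(p-p')$. ∎

## 4 Gaussian Distributions: Algorithms

**Reduction to a One-Directional Comparison.** Each sampler is built from algorithms $\mathcal A_0,\dots,\mathcal A_{2k}$ on $n$ records. Each $\mathcal A_s$ decides deterministically whether to *accept* its input. It returns a random point of $\mathbb R^d$ if it accepts, and $\perp$ otherwise.

**Lemma 4.1.** *Suppose that every $\mathcal A_s$ is $\alpha$-accurate for $\mathcal D$. Suppose also that, for all neighbors $\mathbf X,\mathbf X'$ and all $s<2k$, if $\mathcal A_s$ accepts $\mathbf X$, then $\mathcal A_{s+1}$ accepts $\mathbf X'$ and*
$$\Pr[\mathcal A_s(\mathbf X)\in E]\le8\Pr[\mathcal A_{s+1}(\mathbf X')\in E]+4\cdot2^{-k}\qquad\text{for all events }E\subseteq\mathbb R^d.\tag{1}$$
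*Then $\mathcal D$ has an $\alpha$-accurate $(\epsilon,\delta)$-DP sampler with sample complexity $\lceil15n/\epsilon\rceil$.*

*Proof.* Let $\mathcal A$ draw $s\in\{0,\dots,2k\}$ with probability proportional to $2^{-|s-k|}$ and run $\mathcal A_s$. Consecutive probabilities differ by a factor of $2$, and each endpoint has probability at most $2^{-k}$. Averaging (1) over $s$ therefore gives
$$\Pr[\mathcal A(\mathbf X)\in E]\le16\Pr[\mathcal A(\mathbf X')\in E]+5\cdot2^{-k}.$$
If $s\ge1$ and $\mathcal A_s$ rejects $\mathbf X$, then $\mathcal A_{s-1}$ rejects $\mathbf X'$, by the hypothesis with the datasets exchanged. Hence
$$\Pr[\mathcal A(\mathbf X)=\perp]\le2\Pr[\mathcal A(\mathbf X')=\perp]+2^{-k}.$$
Thus $\mathcal A$ is $(\ln16,6\delta)$-DP, and Lemma 3.2 with $N=\lceil15n/\epsilon\rceil$ makes it $(\epsilon,\delta)$-DP. Mixing over $s$ and subsampling i.i.d. data both preserve accuracy. Replacing the output $\perp$ by $0$ harms neither guarantee. ∎

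### 4.1 Known Covariance

This subsection is not needed for Theorem 1.2. Its filter, which keeps the points that are close to most others, is in the style of [TCKMS22, AL22].

*Proof of Theorem 1.3.* After a linear change of variables, $\Sigma=I$. Put $B^2=8(d+\ln(n^2/\alpha))$, and take the least $n$ with $n\ge6k^{3/2}B$. Then $n=O\big(k^{3/2}\sqrt{d+\log(k/\alpha)}\big)$.

Algorithm $\mathcal A_s$ forms the set $T$ of indices $i$ such that at most $s$ records are farther than $B$ from $X_i$. It accepts if $|T|\ge n-s$. It then outputs a draw from $\mathsf N(\theta,(1-1/n)I)$, where $\theta$ is the mean of $(X_i)_{i\in T}$. We check the hypotheses of Lemma 4.1.

**Privacy Analysis.** Let $\mathbf X,\mathbf X'$ differ at $j$, let $s<2k$, and suppose that $\mathcal A_s$ accepts $\mathbf X$. Use primes for the run of $\mathcal A_{s+1}$ on $\mathbf X'$. Then $T\setminus\{j\}\subseteq T'$, so that run accepts.

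Since $2s+2<n$, any survivor of the first run and any survivor of the second are within $B$ of a common unchanged record, and so within $2B$ of each other. Uniformly random survivors of the two runs can be coupled to coincide with probability at least $|T\setminus\{j\}|/n\ge1-2k/n$. Hence $\|\theta-\theta'\|\le4kB/n$, and
$$\rho:=\|\theta-\theta'\|/\sqrt{1-1/n}\le1/\sqrt k.$$
Under the first output law, the log-ratio of the two densities is distributed as $\mathsf N(\rho^2/2,\rho^2)$. It exceeds $\ln8>2$ with probability at most $e^{-9k/8}\le2^{-k}$, which gives (1).

**Accuracy Analysis.** By Lemma 3.1, all pairwise distances are at most $B$, except with probability $n^22^{d/2}e^{-B^2/8}\le\alpha$. On this event $T=[n]$. The algorithm that always uses $T=[n]$ has output law exactly $\mathsf N(\mu,I)$. ∎

### 4.2 Unknown Covariance

We now prove Theorem 1.2. Set
$$n=\lceil80k(d+\ln(80k/\alpha))\rceil,\qquad M_T=\sum_{i\in T}\hat X_i\hat X_i^T\quad\text{for }T\subseteq[n].$$

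> **Algorithm 1:** PruneAndResample, $\mathcal A_s(X_1,\dots,X_n)$
>
> 1. Set $t=10k-s$ and $T=[n]$.
> 2. While some $i\in T$ violates $t\hat X_i\hat X_i^T\preceq M_T$, delete the first such $i$ from $T$.
> 3. If $|T|<n-s$, return $\perp$.
> 4. Let $\theta$ be the mean of $(X_i)_{i\in T}$, and let $S=\sum_{i\in T}(X_i-\theta)(X_i-\theta)^T$.
> 5. Draw $u\sim\mathsf U_{n-1,d}$ and return $\theta+\sqrt{1-1/|T|}\;S^{1/2}u$.

#### 4.2.1 Pruning on Neighboring Datasets

Let $C_t(\mathbf X)$ be the set left by Step 2 at threshold $t$. The next lemma is the "intertwining" property of [BHS23].

**Lemma 4.2.** *If $\mathbf X,\mathbf X'$ differ only at $j$ and $t>1$, then $C_t(\mathbf X)\setminus\{j\}\subseteq C_{t-1}(\mathbf X')$.*

*Proof.* Let $T=C_t(\mathbf X)$ and $U=T\setminus\{j\}$. Every summand of $M_T$ is at most $M_T/t$. Hence, for $i\in U$,
$$M_U\succeq(1-1/t)M_T\succeq(t-1)\hat X_i\hat X_i^T.$$
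The two datasets agree on $U$. So, as long as the current set of the run on $\mathbf X'$ contains $U$, no index of $U$ can be deleted from it. ∎

#### 4.2.2 A Pointwise Inequality for the Output Density

Let $m=(n-d-3)/2$, and note that $m\ge k$. For a positive definite matrix $M$ of order $d+1$, define
$$h_M(y)=(1-\hat y^TM^{-1}\hat y)_+^m,\qquad V(M)=\int_{\mathbb R^d}h_M(y)\,dy.$$
If $M\preceq M'$, then $h_M\le h_{M'}$ pointwise.

Any such $M$ can be written as
$$M=\begin{pmatrix}\nu&\nu\theta^T\\ \nu\theta&S+\nu\theta\theta^T\end{pmatrix}.$$
The Schur complement formulas give
$$\det M=\nu\det S,\qquad \hat y^TM^{-1}\hat y=\frac1\nu+(y-\theta)^TS^{-1}(y-\theta).\tag{2}$$
For $\nu>1$, substituting $y=\theta+\sqrt{1-1/\nu}\,S^{1/2}u$ turns $h_M(y)$ into $(1-1/\nu)^m(1-\|u\|^2)_+^m$. This has two consequences.

First, when $M=M_T$, we have $\nu=|T|$, and $\theta,S$ are as in Step 4. So, if $M_T\succ0$, the output of Step 5 has density $h_{M_T}/V(M_T)$.

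Second, for a constant $c$ depending only on $n$ and $d$,
$$V(M)=c\,(1-1/\nu)^{(n-3)/2}\sqrt{\det M/\nu}.\tag{3}$$
The factor $(1-1/\nu)^{(n-3)/2}$ lies in $[1/e,1]$ whenever $\nu\ge n/2$, because $(1-1/\nu)^{\nu-1}\ge1/e$.

**Lemma 4.3.** *If $M\succ0$ and $8kzz^T\preceq M$, then everywhere on $\mathbb R^d$,*
$$h_M\le2h_{M-zz^T}+2^{-k}h_{M+8kzz^T}.$$

*Proof.* Fix $y$ with $a:=1-\hat y^TM^{-1}\hat y>0$; elsewhere the left side vanishes. Put $b=(z^TM^{-1}\hat y)^2$ and $\ell=z^TM^{-1}z\le1/(8k)$. By the Sherman–Morrison formula,
$$h_{M-zz^T}(y)=\Big(a-\frac b{1-\ell}\Big)_+^m\ge(a-2b)_+^m,$$
$$h_{M+8kzz^T}(y)=\Big(a+\frac{8kb}{1+8k\ell}\Big)^m\ge(a+4kb)^m.$$
If $b\le a/(4m)$, the first quantity is at least $a^m(1-\frac1{2m})^m\ge a^m/2$. Otherwise, the second is at least $a^m(1+k/m)^m\ge2^ka^m$. Both estimates follow from Bernoulli's inequality and $m\ge k\ge1$. Since $h_M(y)=a^m$, the lemma follows. ∎

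#### 4.2.3 Proof of Theorem 1.2

The quantity $\lceil15n/\epsilon\rceil$ has the claimed order, so it suffices to check the hypotheses of Lemma 4.1.

**Privacy Analysis.** Let $\mathbf X,\mathbf X'$ differ at $j$, let $s<2k$, and suppose that $\mathcal A_s$ accepts $\mathbf X$. Let $T$ and $T'$ be the surviving sets of $\mathcal A_s(\mathbf X)$ and $\mathcal A_{s+1}(\mathbf X')$, with matrices $M$ and $M'$. Both runs use thresholds of at least $8k$.

By Lemma 4.2, $T\setminus\{j\}\subseteq T'$. Hence $|T'|\ge|T|-1\ge n-s-1$, and the second run accepts.

Put $z=\hat X_j$ if $j\in T$, and $z=0$ otherwise. Let $M_0=M-zz^T$ be the matrix of $T\setminus\{j\}$. Then:

- $8kzz^T\preceq M$;
- $M'-M_0$ is a sum of at most $s+1\le2k$ positive semidefinite rank-one matrices, each at most $M'/(8k)$.

In particular, $\frac78M\preceq M_0\preceq M$ and $\frac34M'\preceq M_0\preceq M'$. So the three matrices have the same range, and the two sets of survivors have the same affine hull $H$.

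If $H$ is a point, the two outputs are equal. Otherwise, pass to orthonormal coordinates on $H$. By rotational invariance, Step 5 keeps its form with $\dim H$ in place of $d$. The two properties above persist, and $m$ can only increase. We may therefore assume that all three matrices are positive definite.

Let $M''=M+8kzz^T$. Lemma 4.3 and $M_0\preceq M'$ give
$$h_M\le2h_{M'}+2^{-k}h_{M''}.\tag{4}$$

It remains to compare the normalizing constants. The matrix $F=M'^{-1/2}(M'-M_0)M'^{-1/2}$ is positive semidefinite with trace at most $2k/(8k)=1/4$. Therefore
$$\frac{\det M}{\det M'}\ge\frac{\det M_0}{\det M'}=\det(I-F)\ge1-\operatorname{tr}F\ge\frac34,\qquad \frac{\det M''}{\det M}=1+8kz^TM^{-1}z\le2.$$
The top-left entries of $M,M',M''$ satisfy $\nu=|T|\ge n/2$, $\ \nu'\ge\nu-1\ge2\nu/3$, and $\nu''\ge\nu$. Hence both $\det M'/\nu'$ and $\det M''/\nu''$ are at most $2\det M/\nu$. By (3),
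$$V(M'),\,V(M'')\le e\sqrt2\,V(M)\le4V(M).$$
Integrating (4) over $E$ and dividing by $V(M)$ now gives (1).

**Accuracy Analysis.** Let $X_1,\dots,X_n\sim\mathsf N(\mu,\Sigma)$ be independent, with empirical mean $\theta$. Let $W$ be the $d\times n$ matrix with columns $X_i-\theta$, and let $S=WW^T$. The rows of $W$ lie in the $(n-1)$-dimensional space $\mathbf 1^\perp$.

*Without pruning, the output is exact.* Let $v$ be an independent uniform unit vector in $\mathbf 1^\perp$. By polar decomposition, $W=S^{1/2}R$, where $R$ has $d$ orthonormal rows in $\mathbf 1^\perp$. Given the data, $Rv\sim\mathsf U_{n-1,d}$. So Step 5 with $T=[n]$ has the same law as
$$\theta+\sqrt{1-1/n}\,Wv=\sum_ia_iX_i,\qquad\text{where } a=\mathbf 1/n+\sqrt{1-1/n}\,v.$$
Since $\sum a_i=\sum a_i^2=1$, this sum has law $\mathsf N(\mu,\Sigma)$ for every fixed $v$.

*Pruning occurs with probability at most $\alpha$.* Nothing is deleted if $10k\hat X_i\hat X_i^T\preceq M_{[n]}$ for all $i$. Affine maps of the data act linearly on the vectors $\hat X_i$, so they preserve this condition, even if they are singular. We may thus assume that $\mu=0$ and $\Sigma=I$.

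The rows of $W$ are then independent standard Gaussian vectors in $\mathbf 1^\perp$, so they span a uniformly random $d$-dimensional subspace of it. Let $\Pi=W^TS^{-1}W$ be the orthogonal projection onto this subspace. The projection of the basis vector $e_i$ onto $\mathbf 1^\perp$ has squared length $1-1/n$. Hence, by (2),
$$n\,\hat X_i^TM_{[n]}^{-1}\hat X_i=1+n\|\Pi e_i\|^2\ \overset{\text{law}}{=}\ 1+(n-1)\|u\|^2,\qquad u\sim\mathsf U_{n-1,d}.$$
By Lemma 3.1 and a union bound, this exceeds $n/(10k)$ for some $i$ with probability at most
$$n\,2^{d/2}e^{1/4-n/(40k)}\le n\,e^{d-n/(40k)}\le80k\,e^{d-n/(80k)}\le\alpha.$$
Here the second inequality uses $n\le80k\,e^{n/(80k)}$, and the third uses the choice of $n$.

Thus every $\mathcal A_s$ agrees with an exact sampler except with probability $\alpha$. Lemma 4.1 completes the proof. ∎

## 5 Discussion and Open Questions

The proof never shows that the pruned statistics are stable at a fixed threshold. It needs only that the output law on one dataset is dominated, up to a constant factor and a small error, by the output law on a neighbor at the next threshold.

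Two questions remain. The first is whether a similar pointwise inequality gives the $\sqrt r$ dependence of [ZYE26] for $r$ outputs; their argument uses a cancellation that ours ignores. The second is whether the product $d\log(1/\delta)$ in Theorem 1.2 can be replaced by the sum $d+\log(1/\delta)$.
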